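\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{The exponent $\log_2 e$ between the F\"uredi--Hajnal and Stanley--Wilf limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a permutation matrix $P$, the \emph{F\"uredi--Hajnal limit} $c_P$ measures how many $1$-entries a $P$-avoiding binary matrix can have, and the \emph{Stanley--Wilf limit} $s_P$ measures how many permutation matrices avoid $P$. It is known that $s_P=O(c_P^2)$, and the two sides have the same order for identity and layered matrices.

We show that the relation is not quadratic in general, and that a different exponent, $\log_2e=1.4426\ldots$, applies to all patterns up to a bounded Kronecker power. For every $\varepsilon>0$ there is $r$ such that every permutation matrix $P$ and its $r$th Kronecker power $P'$ satisfy
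$s_{P'}\ge c_P^{\log_2e-\varepsilon}$ and $s_P\le c_{P'}^{\log_2e+\varepsilon}$.

We deduce that almost every permutation matrix has a Kronecker power $P$ with $s_P=c_P^{\log_2e+o(1)}$, and that every exponent between $\log_2e$ and $2$ occurs. We also show that for a random $k$-permutation matrix $P$, the limit $s_P$ is smaller than $c_P^2$ by a factor of at least $2^{k^{1/2-o(1)}}$ asymptotically almost surely.
\end{abstract}

\section{Introduction}

All our matrices have entries $0$ and $1$. We identify a matrix $A$ with the set of positions of its $1$-entries, so that $|A|$ is their number. A \emph{$k$-permutation matrix} is a $k\times k$ matrix with a single $1$-entry in each row and each column. Forbidden permutation matrices always have $k\ge2$. A matrix $A$ \emph{contains} $P$ if some submatrix of $A$ has a $1$-entry wherever $P$ has one, and \emph{avoids} $P$ otherwise. We write $[n]=\{1,\dots,n\}$.

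Let $\ex_P(m,n)$ be the largest number of $1$-entries in a $P$-avoiding $m\times n$ matrix, let $\ex_P(n)=\ex_P(n,n)$, and let $S_P(n)$ be the set of $P$-avoiding $n$-permutation matrices. The \emph{F\"uredi--Hajnal limit} and the \emph{Stanley--Wilf limit} of $P$ are
\[
c_P=\lim_{n\to\infty}\frac{\ex_P(n)}{n}\qquad\text{and}\qquad s_P=\lim_{n\to\infty}|S_P(n)|^{1/n}.
\]
Both limits are also suprema over $n$, by superadditivity~\cite{PT} and supermultiplicativity~\cite{Arratia}. Marcus and Tardos~\cite{MT} proved the conjecture of F\"uredi and Hajnal~\cite{FH} that $c_P$ is finite. Klazar~\cite{Klazar} had shown earlier that $s_P\le15^{c_P}$, so $s_P$ is finite too.

Fox~\cite{Fox} discovered that both limits are usually superpolynomial in $k$. For a random $k$-permutation matrix, Cibulka and Kyn\v{c}l~\cite{CK} bounded them by $2^{k^{2/3+o(1)}}$. Geneson~\cite{Geneson} recently lowered this to $2^{k^{1/2+o(1)}}$, which matches the lower bound of Fox.

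Our subject is the relation between the two limits. Cibulka~\cite{Cibulka} proved that
\[
s_P\le 2.88\,c_P^2\qquad\text{and}\qquad c_P=O(s_P^{4.5}).
\]
The first inequality was revisited by Fox~\cite{Fox} and by Omar~\cite{Omar}. The second was improved to $c_P=O(s_P^{2.75}\log s_P)$ by Cibulka and Kyn\v{c}l~\cite{CK}. The $k\times k$ identity matrix $I_k$ has $c_P=2(k-1)$~\cite{FH} and $s_P=(k-1)^2$~\cite{Regev}. Layered matrices also have $c_P=\Theta(k)$ and $s_P=\Theta(k^2)$~\cite{Thesis,CJS}. To our knowledge, no published result rules out that $s_P=\Theta(c_P^2)$ for all $P$.

\paragraph{Contractions and interval minors.}
To \emph{contract} an interval of rows is to replace it by one row, with a $1$-entry in each column where the interval had one. Columns are contracted in the same way. Contractions preserve avoidance of a permutation matrix. The $n\times n$ matrix $J_n$ of $1$-entries is an \emph{interval minor} of $A$ if it can be obtained from $A$ by contractions.

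\paragraph{Kronecker powers.}
Let $P^{\otimes0}$ be the $1\times1$ matrix $(1)$. We obtain $P^{\otimes(r+1)}$ from $P$ by replacing each $1$-entry with a copy of $P^{\otimes r}$ and each $0$-entry with a zero block. In the language of permutations, $P^{\otimes r}$ is an iterated inflation of $P$ by itself. Each power contains the previous one, so both limits are nondecreasing in $r$.

\subsection{New results}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. The equation $s=c^{\log e}$ is equivalent to $\ln s=\log c$. Our main theorem says that this equation holds for every pattern, up to a bounded Kronecker power.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $r\in\mathbb N$ such that every permutation matrix $P$ satisfies
\[
\max\{\ln s_P,\ \log c_P\}\le(1+\varepsilon)\min\{\ln s_{P^{\otimes r}},\ \log c_{P^{\otimes r}}\}.
\]
\end{theorem}

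The theorem determines the exponent as soon as taking powers has little effect on the limits. We show that this happens for suitable powers of a typical matrix. For a square $k$, let $G_k$ be Fox's grid matrix, whose $1$-entries are $(i\sqrt k+j+1,\ j\sqrt k+i+1)$ for $0\le i,j<\sqrt k$.

\begin{theorem}\label{thm:exponent}
Let $Q$ be $G_k$ or a uniformly random $k$-permutation matrix. Asymptotically almost surely, there is $r\in[\lfloor k^{1/30}\rfloor]$ such that $P=Q^{\otimes r}$ satisfies
\[
\log c_P=k^{1/2+o(1)}\qquad\text{and}\qquad s_P=c_P^{\log e+o(1)}.
\]
\end{theorem}

Thus no inequality $c_P=O(s_P^{\alpha})$ with $\alpha<\ln2$ holds for all $P$. The exponents between the new value and the classical one occur as well.

\begin{corollary}\label{cor:interval}
For every $\alpha\in[\log e,2]$ there is a sequence of permutation matrices $P$ with $c_P\to\infty$ and $s_P=c_P^{\alpha+o(1)}$.
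\end{corollary}

The relation $s_P=\Theta(c_P^2)$ fails for almost all patterns even without taking powers.

\begin{theorem}\label{thm:typical}
Every permutation matrix $P$ satisfies $s_P\le480\,\ex_P(\lceil\sqrt{c_P}\,\rceil)^2$. If $P$ is $G_k$ or a uniformly random $k$-permutation matrix, then asymptotically almost surely
\[
s_P\le c_P^2\cdot2^{-k^{1/2-o(1)}}.
\]
\end{theorem}

The idea behind Theorem~\ref{thm:main} is that a single number controls both limits: the rate at which the density of relatively small $P$-avoiding matrices decreases with their size. For a corresponding value $\beta$, this rate gives roughly
\[
\ex_P(m,n)\le(m^{1/\beta}+n^{1/\beta})^{\beta},\qquad c_P\le2^\beta,\qquad s_P\le e^\beta .
\]
Conversely, we assemble small extremal matrices into large matrices that attain the last two bounds. These may contain $P$, but they avoid a bounded power of $P$. The upper bounds develop the trade-off between size and density of Cibulka and Kyn\v{c}l~\cite[Section 3]{CK} and the counting arguments of~\cite{Klazar,Cibulka}. The construction removes rectangles at all pairs of scales, as Fox's construction~\cite{Fox} does.

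Section~\ref{sec:density} defines the rate, Section~\ref{sec:upper} gives the upper bounds, and Section~\ref{sec:lower} gives the construction and proves Theorem~\ref{thm:main}. The remaining results are proved in Section~\ref{sec:typical}.

\section{Density of rectangular $P$-avoiding matrices}\label{sec:density}

Let $\rho_P(m,n)=\ex_P(m,n)/(mn)$. We omit the subscript $P$ from $\ex$ and $\rho$ when it is clear. The function $\ex$ is nondecreasing in each variable. The function $\rho$ is nonincreasing, by averaging over submatrices.

\subsection{Contracting strips}

Part 2) of the next lemma is a variant of~\cite[Lemma 3.2]{CK}. Both parts also hold with rows and columns interchanged.

\begin{lemma}\label{lem:strips}
\begin{enumerate}
\item[\rm1)] If $\ex(m,n)\le md$ for a positive integer $d$, then $\ex(mm',n)\le2m\cdot\ex(m',d)$.
\item[\rm2)] If $\rho(m_0,n_0)\le1-\delta$ with $\delta\ge0$, then for all $n\ge n_0$ and $i\ge0$,
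\[
\rho(m_0^i,n)\le\frac{n_0}{n}+(1-\delta)^i\Bigl(1-\frac{n_0}{n}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cut a $P$-avoiding $mm'\times n$ matrix into $m$ strips of $m'$ rows, and let $n_j$ be the number of nonzero columns in the $j$th strip. Contracting the strips shows that $\sum_jn_j\le\ex(m,n)$. The $j$th strip has at most $\ex(m',n_j)$ $1$-entries.

For 1), use $\ex(m',n_j)\le(1+n_j/d)\,\ex(m',d)$ and sum over $j$.

For 2), note that $\ex(m_0,n_j)\le m_0((1-\delta)n_j+\delta n_0)$, whether or not $n_j\ge n_0$. Taking $m=m_0^i$ and $m'=m_0$ gives $\rho(m_0^{i+1},n)\le(1-\delta)\rho(m_0^i,n)+\delta n_0/n$, and the claim follows by induction.
\end{proof}

\subsection{The profile of a sequence of patterns}

From here to the end of Section~\ref{sec:lower}, we consider a sequence of pairs $(P,\theta)$, where $P$ is a permutation matrix and $\theta\to\infty$ is a real number. Limits and $o(1)$ terms refer to this sequence, with all other parameters fixed.

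Since $\ex(m,n)\ge\max\{m,n\}$, we can pass to a subsequence so that
\[
\Delta(a,b)=-\lim\,\log_\theta\rho\bigl(\lceil\theta^a\rceil,\lceil\theta^b\rceil\bigr)
\]
exists for all rational $a,b\ge0$. By the monotonicity of $\ex$ and $\rho$, it then exists for all real $a,b\ge0$. The function $\Delta$ is nondecreasing and $1$-Lipschitz in each variable, and $0\le\Delta(a,b)\le\min\{a,b\}$. Whenever $m=\theta^{a+o(1)}$ and $n=\theta^{b+o(1)}$, we have
\[
\ex(m,n)=\theta^{a+b-\Delta(a,b)+o(1)}.
\]
We call $\Delta$ the \emph{profile} of the sequence, and
\[
\mu=\limsup_{a,b\to0^+}\frac{\Delta(a,b)}{ab}\in[0,\infty]
\]
its \emph{local rate}. Lemma~\ref{lem:strips}~1) gives, for $0\le d\le\Delta(a,b)$,
\begin{align}
\Delta(a+a',b)&\ge d+\Delta(a',b-d),\label{eq:rows}\\
\Delta(a,b+b')&\ge d+\Delta(a-d,b').\label{eq:cols}
\end{align}

\begin{lemma}\label{lem:profile}
If $\mu\ge1$, then for all $a,b\ge0$,
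\begin{align}
a-\Delta(a,b)&\le a\,e^{-b/(1+a)},\label{eq:thin}\\
b-\Delta(a,b)&\le\ln(1+e^{b-a}).\label{eq:global}
\end{align}
\end{lemma}

\begin{proof}
Fix $p\in(0,1)$. There are arbitrarily small $a_0,b_0>0$ such that $\kappa=pa_0b_0$ satisfies $\Delta(a_0,b_0)\ge\kappa$. By~\eqref{eq:cols} with $b=b_0$ and $d=\kappa$, induction on $j$ gives $\Delta(a_0+j\kappa,\,jb_0)\ge j\kappa$. The same induction with~\eqref{eq:rows}, started from this inequality, gives
\[
\Delta\bigl(ia_0(1+pjb_0),\ jb_0(1+pia_0)\bigr)\ge p\cdot ia_0\cdot jb_0
\]
for all integers $i,j\ge0$. Given $a$ and $b$, take the largest $i,j$ with $ia_0\le a/(1+b)$ and $jb_0\le b/(1+a)$. The two arguments of $\Delta$ are then at most $a$ and $b$. Letting $a_0,b_0\to0$ and then $p\to1$, we get
\begin{equation}\label{eq:small}
\Delta(a,b)\ge\frac{ab}{(1+a)(1+b)}.
\end{equation}

Fix $a$ and put $y(b)=a-\Delta(a,b)$. By~\eqref{eq:cols} and~\eqref{eq:small},
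\[
y(b+h)\le y(b)-\Delta(y(b),h)\le y(b)\Bigl(1-\frac{h}{(1+a)(1+h)}\Bigr).
\]
Starting from $y(0)=a$, take $n$ steps of length $h=b/n$ and let $n\to\infty$. This proves~\eqref{eq:thin}.

Now fix $b$ and put $z(a)=b-\Delta(a,b)$. By~\eqref{eq:rows} and~\eqref{eq:thin},
\[
z(a+h)\le z(a)-\Delta(h,z(a))\le z(a)-h\bigl(1-e^{-z(a)/(1+h)}\bigr).
\]
The function $z$ is Lipschitz, and $z'\le-(1-e^{-z})$ wherever the derivative exists. Hence $(e^{z(a)}-1)e^a$ is nonincreasing. Its value at $0$ is $e^b-1$, and~\eqref{eq:global} follows.
\end{proof}

\section{Upper bounds on the two limits}\label{sec:upper}

In this section we prove the following proposition and the first part of Theorem~\ref{thm:typical}.

\begin{proposition}\label{prop:upper}
Suppose that $\mu\ge1$ and that $\log_\theta c_P$ has a finite limit. Then
\[
c_P\le\theta^{\ln2+o(1)}\qquad\text{and}\qquad s_P\le\theta^{1+o(1)}.
\]
\end{proposition}

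We first bound $s_P$ in terms of the extremal function.

\begin{lemma}\label{lem:count}
Let $B\ge2$ and $R\ge v\ge1$ be integers with $B^v\ge c_P$. Put
\[
\Pi=\prod_{i=0}^{R-1}\frac{2\,\ex(B,B^i)}{B^i}.
\]
Then
\[
s_P\le60\,\Pi\cdot\frac{\ex(\lceil c_P\rceil,B^{R-v})}{B^{R-v}}
\qquad\text{and}\qquad s_P\le30\,\Pi^2.
\]
\end{lemma}

\begin{proof}
Let $T(m,n)$ be the number of $P$-avoiding $m\times n$ matrices, and let $W(m,n)$ count those with exactly one $1$-entry in each column. For every $g\in\mathbb N$,
\begin{equation}\label{eq:words}
W(m,gn)\le T(m,n)\Bigl(\frac{\ex(m,n)}{n}\Bigr)^{gn}.
\end{equation}
Indeed, contract the columns in groups of $g$. If the resulting columns have $d_1,\dots,d_n$ $1$-entries, then there are at most $\prod_jd_j^g$ ways to undo the contraction, and the inequality of means applies.

The \emph{pattern} of a strip of rows of a permutation matrix is obtained by deleting the zero columns of the strip. An $mt$-permutation matrix is determined by the patterns of its $m$ strips of $t$ rows, together with the result of contracting these strips. Therefore
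\begin{equation}\label{eq:merge}
|S_P(mt)|\le W(m,mt)\,|S_P(t)|^m.
\end{equation}
Apply~\eqref{eq:merge} with $m=B$ and $t=B^i$, and~\eqref{eq:words} with $g=B$ and the trivial bound $T(B,B^i)\le2^{B^{i+1}}$. By induction, $|S_P(t)|\le\Pi^t$ for $t=B^R$.

From now on, let $t=B^R$ and $n=tN$, where $N$ is a power of two. Klazar's argument~\cite{Klazar} of contracting $2\times2$ blocks gives $T(2N,2N)\le15^{c_PN}T(N,N)$. Hence $T(N,N)\le2\cdot15^{c_PN}\le2\cdot15^n$.

Put $g=B^v$. A $P$-avoiding $N\times(n/g)$ matrix contracts to an $N\times N$ matrix with at most $c_PN$ $1$-entries, each standing for $t/g$ positions. So $T(N,n/g)\le2\cdot15^n\cdot2^{c_Pn/g}\le2\cdot30^n$. Lemma~\ref{lem:strips}~1) gives $\ex(N,n/g)\le2N\,\ex(\lceil c_P\rceil,t/g)$. Now~\eqref{eq:words} and~\eqref{eq:merge} yield
\[
|S_P(n)|\le2\cdot30^n\Bigl(\frac{2\,\ex(\lceil c_P\rceil,t/g)}{t/g}\Bigr)^n\Pi^n,
\]
which proves the first bound.

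For the second bound, cut an $n$-permutation matrix into $t\times t$ blocks and record the number of $1$-entries in each block. There are at most $T(N,N)\cdot2^n\le2\cdot30^n$ possible records. Given the record, the patterns of the $N$ row strips and the $N$ column strips determine the rows and columns used by each block and how they are matched. Thus $|S_P(n)|\le2\cdot30^n\Pi^{2n}$.
\end{proof}

For $B=\lceil\sqrt{c_P}\,\rceil$ and $R=v=2$ we have $\Pi=4\,\ex(B)$. The second bound then gives the first part of Theorem~\ref{thm:typical}.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\gamma=\lim\log_\theta c_P$. For $a\ge0$, put $y_a=\gamma-\Delta(\gamma,a)$. By~\eqref{eq:thin}, $y_a\to0$ as $a\to\infty$.

Let $t=\lceil\theta^a\rceil$ and $d=2\,\ex(\lceil c_P\rceil,t)=\theta^{a+y_a+o(1)}$. Since $\ex(n,n)\le n\lceil c_P\rceil$, two applications of Lemma~\ref{lem:strips}~1) give $\ex(n,nt)\le nd$ and then $\ex(nt,nt)\le2n\,\ex(t,d)$. Letting $n\to\infty$, we obtain $c_P\le2\,\ex(t,d)/t$. By~\eqref{eq:global},
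\[
\gamma\le a+y_a-\Delta(a,a+y_a)\le\ln(1+e^{y_a}).
\]
Letting $a\to\infty$ shows that $\gamma\le\ln2$.

Next fix $h>0$ and integers $R\ge v>\gamma/h$. The first bound of Lemma~\ref{lem:count} with $B=\lceil\theta^h\rceil$, together with~\eqref{eq:thin}, gives
\[
\limsup\,\log_\theta s_P\le y_{(R-v)h}+\sum_{i=0}^{R-1}\bigl(h-\Delta(h,ih)\bigr)
\le y_{(R-v)h}+\frac{h}{1-e^{-h/(1+h)}}.
\]
The right side tends to $1$ if we let $R\to\infty$ and then $h\to0$.
\end{proof}

\section{Lower bounds for Kronecker powers}\label{sec:lower}

In this section we prove a converse of Proposition~\ref{prop:upper} and derive Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lower}
Suppose that $\mu<1$ and that the matrices $P$ have at least three rows. For every $\varepsilon>0$ there is $r\in\mathbb N$ such that
\[
c_{P^{\otimes r}}\ge\theta^{\ln2-\varepsilon-o(1)}\qquad\text{and}\qquad s_{P^{\otimes r}}\ge\theta^{1-\varepsilon-o(1)}.
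\]
\end{proposition}

\subsection{Cells and windows}

Index the rows and the columns of a $B^R\times B^R$ matrix $A$ by the words of $[B]^R$ in lexicographic order. For words $x$ and $y$ of lengths $i$ and $j$, the \emph{cell} $(x,y)$ consists of the positions whose row starts with $x$ and whose column starts with $y$. Its \emph{level} is $(i,j)$.

For $i,j\in[R]$, each cell $(x,y)$ of level $(i-1,j-1)$ defines an \emph{$(i,j)$-window} of $A$. This is the $B\times B$ matrix with a $1$-entry at $(\xi,\eta)$ if and only if $A$ has a $1$-entry in the cell $(x\xi,y\eta)$.

\begin{lemma}\label{lem:glue}
Let $P$ be a $k$-permutation matrix with $k\ge3$. If all windows of $A$ avoid $P$, then $A$ avoids $P^{\otimes4R}$.
\end{lemma}

\begin{proof}
We claim that if a cell of level $(i,j)$ with $i,j<R$ contains $P^{\otimes(r+2)}$, then a cell of level $(i+1,j)$ or $(i,j+1)$ contains $P^{\otimes r}$.

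The copy of $P^{\otimes(r+2)}$ consists of $k$ blocks, each made of $k$ subblocks that are copies of $P^{\otimes r}$. If the claim fails, then every subblock uses at least two values of the $(i+1)$st row digit and at least two values of the $(j+1)$st column digit. In each block, choose a $1$-entry that lies neither in the topmost nor in the leftmost subblock. Between the rows of any two chosen entries lie all the rows of some subblock, so the chosen entries have distinct $(i+1)$st row digits. The same holds for the columns. Hence an $(i+1,j+1)$-window contains $P$, a contradiction.

If $A$ contains $P^{\otimes4R}$, then at most $2R-1$ applications of the claim give a copy of $P^{\otimes2}$ in a cell with $i=R$ or $j=R$. This is impossible, since such a cell has only one row or only one column.
\end{proof}

\subsection{Regular building blocks}

\begin{lemma}\label{lem:blocks}
Let $0<d<\min\{a,b\}$ and $\Delta(a+d,b+d)<d$. For large $\theta$ there is a random $\lfloor\theta^a\rfloor\times\lfloor\theta^b\rfloor$ matrix $Z$ such that
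\begin{enumerate}
\item[\rm1)] $Z$ always avoids $P$,
\item[\rm2)] $Z$ always has at most $\theta^{b-d}$ $1$-entries in each row and at most $\theta^{a-d}$ in each column, and
\item[\rm3)] each entry of $Z$ equals $1$ with probability at least $\theta^{-d-o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\lfloor\theta^a\rfloor$, $n=\lfloor\theta^b\rfloor$ and $d'=\Delta(a+d,b+d)$. Take an extremal $P$-avoiding matrix $A$ of size $\lceil\theta^{a+d}\rceil\times\lceil\theta^{b+d}\rceil$. Group its nonzero rows, and also its nonzero columns, by their number of $1$-entries rounded down to a power of two. Some row group and some column group form an $m'\times n'$ submatrix $A'$ with $|A'|\ge2|A|/K$, where $K=O(\log^2\theta)$.

The density $\rho'=|A'|/(m'n')$ is at least $\theta^{-d'-o(1)}$. Since $d'<d$, the number of $1$-entries in $A'$ forces $m'\ge m$ and $n'\ge n$. Each row of $A'$ has at most $2|A|/m'\le K\rho'n'$ $1$-entries, and each column has at most $K\rho'm'$.

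Select $m$ rows and $n$ columns of $A'$ uniformly at random. Retain each of their $1$-entries independently with probability $\tau=\theta^{-d}/(8K\rho')\le1$. Given that a particular entry is selected and retained, the expected number of other retained entries in its row is at most $\tau K\rho'n\le\theta^{b-d}/8$. By Markov's inequality, its row violates 2) with probability at most $1/4$. The same holds for its column. Erase all $1$-entries in violating rows and columns. The expected number of remaining $1$-entries is at least $\tau\rho'mn/2$. So there is an $m\times n$ matrix $A''$ satisfying 1) and 2) with density at least $\theta^{-d}/(16K)$.

Translate $A''$ by a uniformly random integer vector $(\xi,\eta)$ with $|\xi|<m$ and $|\eta|<n$, and keep the $1$-entries that land in $[m]\times[n]$. The resulting matrix $Z$ satisfies 1) and 2), and each of its entries is $1$ with probability at least $|A''|/(4mn)$.
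\end{proof}

\subsection{The construction}

Assume that $\mu<1$. Fix a small $h>0$ and an integer $R$, and put $L=Rh$ and $B=\lfloor\theta^h\rfloor$. We aim for about $\theta^{H(i,j)}$ nonempty cells of level $(i,j)$, where
\[
H(i,j)=\ln(e^{ih}+e^{jh}-1).
\]
For $i,j\ge1$, define
\begin{align*}
a_{ij}&=H(i,j-1)-H(i-1,j-1),\\
b_{ij}&=H(i-1,j)-H(i-1,j-1),\\
d_{ij}&=a_{ij}+b_{ij}-H(i,j)+H(i-1,j-1).
\end{align*}
Then $a_{i1}=b_{1j}=h$, $a_{i,j+1}=a_{ij}-d_{ij}$ and $b_{i+1,j}=b_{ij}-d_{ij}$. For $\Gamma\subseteq[R]^2$, write $d(\Gamma)=\sum_{(i,j)\in\Gamma}d_{ij}$. The sum telescopes on rectangles:
\begin{equation}\label{eq:telescope}
d([i]\times[j])=(i+j)h-H(i,j).
\end{equation}

Let $(a,b,d)=(a_{ij},b_{ij},d_{ij})$. We have $0<a,b\le h$. The definition of $H$ gives $e^{a+b-d}=e^a+e^b-1$, that is,
\[
1-e^{-d}=(1-e^{-a})(1-e^{-b}).
\]
Hence $0<d<\min\{a,b\}$ and $d=(1+O(h))ab$. It follows that $(a+d)(b+d)=(1+O(h))d$, with absolute implied constants. As $\mu<1$, we get $\Delta(a+d,b+d)<d$ for all sufficiently small $h$, independently of $R$. So Lemma~\ref{lem:blocks} provides a random matrix $Z_{ij}$ with parameters $a_{ij},b_{ij},d_{ij}$.

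\begin{lemma}\label{lem:host}
Let $\Gamma\subseteq[R]^2$ be closed downwards in both coordinates. There is a $B^R\times B^R$ matrix $A$ such that
\begin{enumerate}
\item[\rm1)] the $(i,j)$-windows of $A$ avoid $P$ for all $(i,j)\in\Gamma$,
\item[\rm2)] $|A|\ge\theta^{2L-d(\Gamma)-o(1)}$, and
\item[\rm3)] if $(i_0,j_0)\in\Gamma$ or $i_0j_0=0$, then each cell of level $(i_0,j_0)$ has at most $\theta^{2L-d(\Gamma)-H(i_0,j_0)}$ $1$-entries.
\end{enumerate}
\end{lemma}

\begin{proof}
We declare some cells \emph{live}, beginning with all cells of levels $(i,0)$ and $(0,j)$. Process the levels $(i,j)\in\Gamma$ in order of increasing $i+j$. For each live cell $(x,y)$ of level $(i-1,j-1)$, let
\[
X=\{\xi:(x\xi,y)\text{ is live}\},\qquad Y=\{\eta:(x,y\eta)\text{ is live}\}.
\]
We maintain that $|X|\le\theta^{a_{ij}}$ and $|Y|\le\theta^{b_{ij}}$. Take a fresh independent copy of $Z_{ij}$. Label its first $|X|$ rows by $X$ and its first $|Y|$ columns by $Y$, in increasing order. For $\xi\in X$ and $\eta\in Y$, declare $(x\xi,y\eta)$ live if this copy has a $1$-entry at $(\xi,\eta)$. No other cells of level $(i,j)$ are live.

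The bound on $|X|$ holds for $j=1$ because $a_{i1}=h$. It passes from $j$ to $j+1$ by Lemma~\ref{lem:blocks}~2), since $a_{i,j+1}=a_{ij}-d_{ij}$. The bound on $|Y|$ is symmetric.

Let $A$ consist of the positions whose cells are live at all levels in $\Gamma$. Property 1) holds because each such window is, apart from zero rows and columns, contained in a copy of $Z_{ij}$. Expose the levels in order. Given that a position has survived the previous levels, it survives level $(i,j)$ with probability at least $\theta^{-d_{ij}-o(1)}$. Taking expectations, we find an outcome satisfying 2).

For 3), fix a cell of level $(i_0,j_0)$ and choose the remaining digits of a $1$-entry one at a time. First choose the column digits $j=j_0+1,\dots,R$. By Lemma~\ref{lem:blocks}~2), the $j$th digit has at most $\theta^{h-\sigma}$ possible values, where $\sigma$ is the sum of $d_{ij}$ over all $i\le i_0$ with $(i,j)\in\Gamma$. Then choose the row digits $i=i_0+1,\dots,R$. The same bound holds for the $i$th digit, with $\sigma$ the sum of $d_{ij}$ over all $j$ with $(i,j)\in\Gamma$. Each level of $\Gamma\setminus([i_0]\times[j_0])$ is counted exactly once. The product of these bounds is $\theta$ raised to
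\[
2L-(i_0+j_0)h-d(\Gamma)+d([i_0]\times[j_0]),
\]
and~\eqref{eq:telescope} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $P'=P^{\otimes4R}$ and $N=B^R$.

First use Lemma~\ref{lem:host} with $\Gamma=[R]^2$. By Lemma~\ref{lem:glue}, the matrix $A$ avoids $P'$. By~\eqref{eq:telescope},
\begin{equation}\label{eq:clower}
c_{P'}\ge|A|/N\ge\theta^{H(R,R)-L-o(1)}=\theta^{\ln(2-e^{-L})-o(1)}.
\end{equation}

To count permutations, use Lemma~\ref{lem:host} with
\[
\Gamma=\{(i,j)\in[R]^2:H(i-1,j-1)<L\}.
\]
Let $F$ be the set of coordinatewise minimal levels $(i,j)\in\{0,\dots,R\}^2$ with $H(i,j)\ge L$. It consists of $(R,0)$, $(0,R)$ and some elements of $\Gamma$. By Lemma~\ref{lem:host}~3), a cell whose level is in $F$ has at most $D=\theta^{L-d(\Gamma)}$ $1$-entries.

Put $n=\lfloor|A|/(2|F|D)\rfloor\ge\theta^{L-o(1)}$. Choose $n$ $1$-entries of $A$ successively, so that no two share a cell whose level is in $F$. There are at least $|A|/2$ choices in every step. So we obtain at least $(|A|/2)^n/n!\ge D^n$ different sets.

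Each such set has its entries in distinct rows and columns, since $(R,0),(0,R)\in F$. Its $(i,j)$-windows avoid $P$ for $(i,j)\in\Gamma$. For $(i,j)\notin\Gamma$, every cell of level $(i-1,j-1)$ lies inside a cell whose level is in $F$, so these windows have at most one $1$-entry. By Lemma~\ref{lem:glue}, the set forms a $P'$-avoiding $n$-permutation matrix. A given permutation matrix arises from at most $\binom Nn^2\le(eN/n)^{2n}=\theta^{o(n)}$ sets. Therefore
\[
s_{P'}\ge|S_{P'}(n)|^{1/n}\ge\theta^{L-d(\Gamma)-o(1)}.
\]

For $i\in[R]$, let $j_i$ be the largest $j$ with $(i,j)\in\Gamma$. Then $H(i,j_i)\le L+2h$. Using $\ln u-\ln u'\ge(u-u')/u$, we get
\begin{equation}\label{eq:slower}
L-d(\Gamma)=\sum_{i=1}^R\bigl(H(i,j_i)-H(i-1,j_i)\bigr)
\ge\sum_{i=1}^R\frac{e^{ih}-e^{(i-1)h}}{e^{L+2h}}=(1-e^{-L})e^{-2h}.
\end{equation}
The proposition follows from~\eqref{eq:clower} and~\eqref{eq:slower} by choosing $h$ small, then $R$ large, and $r=4R$.
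\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $\varepsilon>0$. For each $\nu\in\mathbb N$, take a matrix $P=P_\nu$ that violates it with $r=\nu$, and put $\lambda=\max\{\ln s_P,\log c_P\}$. Both limits of a $k$-permutation matrix are at least $(k-1)/e$, as one sees by considering $(k-1)\times(k-1)$ matrices. Since $P^{\otimes\nu}$ has at least $2^\nu$ rows, $\lambda\to\infty$. In particular, the size of $P$ tends to infinity.

Define $\theta$ by $\lambda=(1+\varepsilon/2)\ln\theta$. Pass to a subsequence for which the profile and the finite limit of $\log_\theta c_P$ exist. If $\mu\ge1$, then Proposition~\ref{prop:upper} gives $\lambda\le(1+o(1))\ln\theta$, which is false. So $\mu<1$. By Proposition~\ref{prop:lower}, there is a fixed $r$ such that, for all large $\nu$ in the subsequence,
\[
\min\{\ln s_{P^{\otimes r}},\log c_{P^{\otimes r}}\}\ge\frac{1+\varepsilon/2}{1+\varepsilon}\ln\theta=\frac{\lambda}{1+\varepsilon}.
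\]
For $\nu\ge r$, this contradicts the choice of $P_\nu$.
\end{proof}

\section{Grids and random permutation matrices}\label{sec:typical}

In this section we prove Theorems~\ref{thm:exponent} and~\ref{thm:typical} and Corollary~\ref{cor:interval}. Asymptotic notation now refers to $k\to\infty$.

\subsection{Two properties of typical matrices}

We call a sequence of $k$-permutation matrices $Q$ \emph{grid-like} if
\begin{enumerate}
\item[(A)] $J_n$ is an interval minor of $Q$ for some $n=k^{1/2-o(1)}$, and
\item[(B)] $\rho_Q(u,u)\le1-\delta$ for some $u\le6k$ and $\delta=k^{-1/2-o(1)}$.
\end{enumerate}

The matrix $G_k$ satisfies (A) with $n=\sqrt k$. It satisfies (B) with $\delta=1/(9\sqrt k)$, as shown by Cibulka and Kyn\v{c}l~\cite[proof of Theorem 5.2]{CK}.

For a random $Q$, Geneson~\cite[Sections 2 and 3]{Geneson} proved that (B) holds asymptotically almost surely with $u=4k$ and $\delta=\Omega(1/\sqrt{k\log k})$. For (A), cut $Q$ into blocks with sides at least $\ell=\lceil\sqrt{2k\ln k}\,\rceil$. There are at most $k$ blocks, and each is empty with probability at most $(1-\ell/k)^\ell\le k^{-2}$. So we may take $n=\lfloor k/\ell\rfloor$.

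It is therefore enough to treat grid-like sequences. The following bound is due to Fox~\cite{Fox}; see~\cite[Section 1]{CK}. We include a proof for completeness.

\begin{lemma}\label{lem:fox}
If $J_n$ is an interval minor of a permutation matrix $Q$, then $c_Q\ge2^{\Omega(n)}$.
\end{lemma}

\begin{proof}
Let $n$ be large and $\ell=\lfloor n/16\rfloor-1$. Regard the rows and the columns of a $2^\ell\times2^\ell$ matrix as the leaves of two complete binary trees. Mark each pair of a row node and a column node independently with probability $4/n$. An entry is $1$ if none of the $(\ell+1)^2$ pairs of its ancestors is marked. The expected density is at least $2^{-(\ell+1)/2}$.

Suppose that $J_n$ is an interval minor of this matrix. The lowest common ancestors of $n$ disjoint intervals of leaves are distinct. Hence each tree has a subtree with $n$ nodes, containing the root, such that none of the $n^2$ pairs between the two subtrees is marked. Each tree has at most $4^n$ such subtrees, so this event has probability at most $16^ne^{-4n}<3^{-n}$. Thus some outcome has no $J_n$ minor and has density at least $2^{-\ell/2-2}$. It avoids $Q$, and so $c_Q\ge2^{\ell/2-2}$.
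\end{proof}

\begin{lemma}\label{lem:amplify}
If $Q$ is grid-like and $w$ is an integer with $k^{1/3}\le w\le k^{1/2}$, then
\[
\rho_Q(2^w,2^w)\le2^{-w^2k^{-1/2-o(1)}}.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta\le k^{-1/2}$ in (B). Let $i=\lfloor w/(2\log u)\rfloor$, so that $i\delta\le1$. Lemma~\ref{lem:strips}~2) gives
\[
\rho_Q(u^i,2u)\le\tfrac12+\tfrac12(1-\delta)^i\le1-i\delta/4.
\]
Applying it again with rows and columns interchanged, we get
\[
\rho_Q(2^w,2^w)\le\rho_Q\bigl(u^{2i},(2u)^i\bigr)\le u^{-i}+(1-i\delta/4)^i\le2e^{-i^2\delta/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
The first part was proved in Section~\ref{sec:upper}. Let $P$ be grid-like and $B=\lceil\sqrt{c_P}\,\rceil$. By Lemma~\ref{lem:fox}, $B\ge2^w$ for an integer $w=k^{1/2-o(1)}$ with $w\le k^{1/2}$. Lemma~\ref{lem:amplify} gives $\ex_P(B)\le B^22^{-k^{1/2-o(1)}}$, and the first part gives the claim.
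\end{proof}

\subsection{Powers of grid-like matrices}

We use the following result of Cibulka and Kyn\v{c}l~\cite[Theorem 1.5]{CK}. If $1/u<q<1$ and $\ex_P(u)<qu^2$, then
\begin{equation}\label{eq:CK}
c_P\le2u^{3+\lceil\log u/\log(1/q)\rceil}.
\end{equation}

\begin{lemma}\label{lem:powers}
If $Q$ is grid-like and $M=\lfloor k^{1/30}\rfloor$, then $\log c_{Q^{\otimes M}}\le k^{1/2+o(1)}$.
\end{lemma}

\begin{proof}
Put $w=\lfloor k^{2/5}\rfloor$, $B=4^w$ and $R=4M$. By Lemma~\ref{lem:amplify}, $\rho_Q(2^w,2^w)\le2^{-\kappa}$ for some $\kappa=k^{3/10-o(1)}$ with $\kappa\le k^{3/10}$. Note that $R^2\kappa=o(w)$. We show that every $Q^{\otimes M}$-avoiding $B^R\times B^R$ matrix $A$ satisfies
\begin{equation}\label{eq:powers}
|A|\le B^{2R}\,2^{-R^2\kappa/3}.
\end{equation}
Then~\eqref{eq:CK} with $u=B^R$ and $q=2^{-R^2\kappa/4}$ gives $\log c_{Q^{\otimes M}}=O(wR+w^2/\kappa)\le k^{1/2+o(1)}$, as required.

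\emph{Making half of the levels $Q$-avoiding.}
Given a $1$-entry of $A$ and $0\le i,j\le R$, let $\ell_{ij}$ be the largest $r$ such that its cell of level $(i,j)$ contains $Q^{\otimes r}$. These numbers lie in $\{0,\dots,M-1\}$ and are nonincreasing in $i$ and $j$. Let $A'$ consist of the $1$-entries with the most frequent array $(\ell_{ij})$. Then $\log|A'|\ge\log|A|-O(R^2\log k)$.

Call $(i,j)\in[R]^2$ \emph{good} if $\ell_{ij}=\ell_{i-1,j-1}$. In that case the $(i,j)$-windows of $A'$ avoid $Q$. Indeed, a copy of $Q$ in such a window would give a copy of $Q^{\otimes(\ell_{ij}+1)}$ in the corresponding cell of $A$. Each of the $2R-1$ diagonals of $[R]^2$ has fewer than $M$ pairs that are not good, so at least $R^2/2$ pairs are good.

\emph{Choosing a typical $1$-entry.}
For $(i,j)\in[R]^2$, put $f(m,n)=\ex_Q(m,n)$ if $(i,j)$ is good, and $f(m,n)=mn$ otherwise. Consider a cell $(x,y)$ of level $(i-1,j-1)$ with $N$ $1$-entries of $A'$. Call the cells $(x\xi,y)$, $(x,y\eta)$ and $(x\xi,y\eta)$ its \emph{subrows}, \emph{subcolumns} and \emph{subcells}.

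Discard the $1$-entries whose subrow or subcolumn has fewer than $N/(kB)$ $1$-entries. There are at most $2N/k$ of them. Next, let $m,n\le2kB$ be powers of two. At most $m$ subrows have at least $N/m$ $1$-entries, and at most $n$ subcolumns have at least $N/n$. Together they meet in at most $f(m,n)$ nonempty subcells. Discard the contents of those among these subcells that have fewer than $N/(kf(m,n))$ $1$-entries. This discards at most $N/k$ $1$-entries for each pair $m,n$. All these counts refer to the original matrix $A'$.

Over all levels, cells and pairs $m,n$, the discarded fraction of $A'$ is $O(R^2w^2/k)=o(1)$. Fix a $1$-entry that is never discarded. Let $2^{F(i,j)}$ be the number of $1$-entries of $A'$ in its cell of level $(i,j)$, and define
\begin{align*}
a_{ij}&=F(i-1,j-1)-F(i,j-1),\\
b_{ij}&=F(i-1,j-1)-F(i-1,j),\\
d_{ij}&=a_{ij}+b_{ij}-F(i-1,j-1)+F(i,j).
\end{align*}
Then $a_{ij},b_{ij}\le2w+\log k$. Taking $m=2^{\lceil a_{ij}\rceil}$ and $n=2^{\lceil b_{ij}\rceil}$, we get $a_{ij}+b_{ij}-d_{ij}\le\log(kf(m,n))$. Hence $d_{ij}\ge-\log(4k)$ always, and $d_{ij}\ge\kappa-\log(4k)$ if $(i,j)$ is good and $a_{ij},b_{ij}\ge w$.

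\emph{Summing over the levels.}
Since $F(R,R)=0$,
\[
\log|A'|=\sum_ia_{i1}+\sum_jb_{1j}-\sum_{i,j}d_{ij}.
\]
If all $a_{ij}$ and $b_{ij}$ are at least $w$, this is at most $4wR-R^2\kappa/2+O(R^2\log k)$. If some $a_{ij}<w$, then $a_{i1}-\sum_{j'<j}d_{ij'}=a_{ij}<w$, so it is at most $4wR-w+O(R^2\log k)$. The case $b_{ij}<w$ is symmetric. As $\log k=o(\kappa)$ and $R^2\kappa=o(w)$, all cases give~\eqref{eq:powers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $Q$ be grid-like, $M=\lfloor k^{1/30}\rfloor$ and $g(r)=\log c_{Q^{\otimes r}}$. By Lemmas~\ref{lem:fox} and~\ref{lem:powers},
\[
k^{1/2-o(1)}\le g(1)\le g(M)\le k^{1/2+o(1)}.
\]
Fix $\varepsilon>0$ and take $r\ge2$ as in Theorem~\ref{thm:main}. There are $\Omega(\log k)$ integers $j\ge0$ with $r^{2j+2}\le M$, whereas $g(M)/g(1)=k^{o(1)}$. So for large $k$, one of them satisfies $g(r^{2j+2})\le(1+\varepsilon)g(r^{2j})$.

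Let $P=Q^{\otimes r^{2j+1}}$. Theorem~\ref{thm:main}, applied to $Q^{\otimes r^{2j}}$ and to $P$, gives
\[
\frac{\log c_P}{(1+\varepsilon)^2}\le\frac{g(r^{2j})}{1+\varepsilon}\le\ln s_P\le(1+\varepsilon)\,g(r^{2j+2})\le(1+\varepsilon)^2\log c_P.
\]
Letting $\varepsilon$ tend to $0$ sufficiently slowly finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interval}]
Take $P$ from Theorem~\ref{thm:exponent} with $Q=G_k$. It has a $1$-entry in its bottom right corner. Let $t=\lceil c_P^{\alpha/2}\rceil$ and $P'=\left(\begin{smallmatrix}P&0\\0&I_t\end{smallmatrix}\right)$. Since $P'$ contains $P$ and $I_{t+1}$, we have $c_{P'}\ge c_P$ and $s_{P'}\ge t^2$.

For the upper bounds we use a merging argument, as in~\cite{CJS}. In a $P'$-avoiding matrix, color a $1$-entry blue if it is the top entry of a copy of $I_{t+1}$, and red otherwise. The blue entries avoid $P$ and the red entries avoid $I_{t+1}$. Hence $c_{P'}\le c_P+2t$ and
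\[
|S_{P'}(n)|\le\sum_{j=0}^n\binom nj^2s_P^{\,n-j}t^{2j}\le(\sqrt{s_P}+t)^{2n}.
\]
Since $\log e\le\alpha\le2$, it follows that $c_{P'}=c_P^{1+o(1)}$ and $s_{P'}=c_P^{\alpha+o(1)}$.
\end{proof}

\section{Concluding remarks}

\subsection{Removing the Kronecker power}
The power in Theorem~\ref{thm:main} enters only through Lemma~\ref{lem:glue}. A copy of $P$ may be spread over many windows, whereas a copy of a high power of $P$ forces a copy of $P$ into a single window. We do not know whether the first inequality in the abstract survives without the power. Corollary~\ref{cor:interval} shows that the second does not.

\begin{question}
Is $s_P\ge c_P^{\log e-o(1)}$ for all permutation matrices $P$ as $c_P\to\infty$?
\end{question}

A positive answer would show that the set of limit points of $\log s_P/\log c_P$, as $c_P\to\infty$, is exactly $[\log e,2]$.

\subsection{Random permutation matrices}
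Theorem~\ref{thm:typical} separates $s_P$ from $c_P^2$ for a random $P$, but it does not determine the exponent.

\begin{question}
Does $\log s_P/\log c_P$ converge in probability for a random $k$-permutation matrix $P$? If so, is the limit $\log e$?
\end{question}

\end{document}
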